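# Sharp Hölder and Gevrey regularity for equations from composite materials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider divergence form parabolic and elliptic systems whose coefficients jump across finitely many interfaces. The interfaces may be arbitrarily close, may touch, and may move in time. For all $k\ge0$ and $\alpha\in(0,1)$ we prove that piecewise $C^{k+\alpha}$ coefficients and $C^{k+1+\alpha}$ interfaces give piecewise $C^{k+1+\alpha}$ solutions, uniformly in the distance between the interfaces. Earlier uniform estimates for general interfaces had Hölder exponent at most $1/2$. For elliptic systems we also prove uniform piecewise Gevrey estimates of every order $s\ge2$, and we show that they fail for $s<2$ even for analytic data.

## 1. Introduction

### 1.1. Known results

Consider the system
$$u_t=\operatorname{div}(ADu+f)\tag{1}$$
or its elliptic version. Suppose that $A$ and $f$ are piecewise $C^{k+\delta}$ and that the interfaces are $C^{k+1+\mu}$. The problem is to bound $u$ in piecewise $C^{k+1+\alpha}$, independently of the distance between the interfaces.

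For $k=0$ this was done by Li and Vogelius [LV] for scalar equations. Li and Nirenberg [LN] treated systems, with $\alpha=\min\{\delta,\frac{\mu}{2(1+\mu)}\}$. Dong and Xu [DX1] improved this to $\alpha=\min\{\delta,\frac{\mu}{1+\mu}\}$, and they treated parabolic systems with moving interfaces in [DX2]. See also [KS].

For $k\ge1$ the best results we know of are the following.

- Dong and Xu [DX3, Theorem 1.2] obtain $\alpha=\min\{\frac12,\mu\}$ for parabolic systems, assuming $\delta>\frac12$ and time-independent interfaces.
- Kim [K] obtains $\alpha=\delta=\mu$ for elliptic systems, assuming $\alpha\le\frac14$.

In all these results $\alpha\le\frac12$. More is known in special geometries, namely flat laminates [CKV, D] and two discs in the plane [LV, DZ, DL].

### 1.2. Setting

Let $d\geq 2$. Write $z=(t,x)=(z',x_d)\in\mathbb R^{1+d}$, with $z'=(t,x')$. Put
$$|z|=\max\{|t|^{1/2},|x|\},\qquad Q_r(z_0)=\{z:\ |z-z_0|<r,\ t\le t_0\},\qquad Q_r=Q_r(0).$$
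A prime denotes the corresponding object in the variables $z'$, and $D$ is the spatial gradient.

In degrees of polynomials and in orders $|\beta|$ of derivatives, $t$ counts twice. Let $\mathcal P_l$ be the space of polynomials of degree at most $l$, with $\mathcal P_{-1}=\{0\}$, and set
$$|P|_{z,r}=\sum_\beta r^{|\beta|}|\partial^\beta P(z)|.$$
On $\mathcal P_l$ this norm is comparable to $\sup_{Q_r(z)}|P|$. It is also comparable to $|P|_{w,r}$ when $|z-w|\le Cr$.

We use Hölder spaces in Whitney's form, which is meaningful on thin and degenerate sets $\Sigma$. For non-integer $\gamma>0$, the bound $\|g\|_{C^\gamma(\Sigma)}\le K$ means that $g$ comes with polynomials $T_zg\in\mathcal P_{\lfloor\gamma\rfloor}$, $z\in\Sigma$, such that
$$T_zg(z)=g(z),\qquad |T_zg|_{z,1}\le K,\qquad |T_zg-T_wg|_{z,r}\le Kr^\gamma\quad\text{if }|z-w|\le r.\tag{2}$$
At interior points these are the Taylor polynomials of $g$, and (2) controls the usual $C^{\gamma/2,\gamma}$ norm. The converse holds on a cylinder. It also holds between two strictly ordered time-independent Lipschitz graphs, uniformly in the thickness, because two points of such a layer are joined inside it by a path of comparable length. Products, and traces on $C^{1+\gamma}$ graphs, obey the usual bounds and the usual rules for Taylor polynomials.

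As in [DX3, §2.2], we work in the local model where the interfaces are ordered graphs. Let $h_1\le\dots\le h_m$ be functions on $Q_1'$, and put $h_0=-\infty$, $h_{m+1}=+\infty$. Define the subsets of $Q_1$
$$\Omega_j=\{h_j<x_d<h_{j+1}\},\qquad L_j=\{h_j\le x_d\le h_{j+1}\},\qquad \Gamma_j=\{x_d=h_j\}.$$
Let $\mathbf n_j=(-D'h_j,1)$, and let $\chi_j$ be the indicator function of $\{x_d>h_j\}$.

The data $A_j,f_j$ are given on $L_j$, and $A=A_j$, $f=f_j$ in $\Omega_j$. The unknown $u$ is $\mathbb R^n$-valued, and $(ADu)^p=A^{pq}D_qu$ with $n\times n$ matrices $A^{pq}$. No symmetry is assumed. Our ellipticity condition is
$$A_j^{pq}\xi_p\xi_q\,\eta\cdot\eta\ge\nu|\xi|^2|\eta|^2\ \text{ on }L_j,\qquad \int_{B_1}A(t,\cdot)D\varphi\cdot D\varphi\ge\nu\int_{B_1}|D\varphi|^2,\tag{E}$$
for all $\varphi\in H^1_0(B_1)$ and a.e. $t$. It holds for strongly elliptic systems and, by Korn's inequality, for linear elasticity. A weak solution is a distributional solution with $u,Du\in L^2$.

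### 1.3. New results

**Theorem 1.** Let $\gamma=k+\alpha$, where $k\ge0$ is an integer and $0<\alpha<1$. Assume (E) and
$$\|h_j\|_{C^{1+\gamma}(Q_1')}\le K,\qquad \|A_j\|_{C^\gamma(L_j)}\le K,\qquad \|f_j\|_{C^\gamma(L_j)}\le F.$$
Let $u$ be a weak solution of (1) in $Q_1$. Then $u$ agrees a.e. in $\Omega_j\cap Q_{1/2}$ with a function $u_j$ satisfying
$$\|u_j\|_{C^{1+\gamma}(L_j\cap Q_{1/2})}\le C\big(\|u\|_{L^2(Q_1)}+F\big),\qquad j=0,\dots,m,$$
where $C=C(d,n,m,\gamma,\nu,K)$.

In the notation of §1.1, this gives
$$\alpha=\min\{\delta,\mu\}\qquad\text{for all }k\ge0,\ \delta\in(0,1),\ \mu\in(0,1].$$
This exponent is optimal (§5). Compared with [DX3], Theorem 1 removes the ceiling $1/2$, the assumption $\delta>1/2$, and the assumption that the interfaces do not move. It also improves the first-order exponents of [LV, LN, DX1, DX2].

The theorem of [DX3] is stated for $\mathcal H^1_p$ solutions, with $\|Du\|_{L^1}$ on the right. In that setting, the same form of our estimate follows, for $u$ minus a constant, from the local $\mathcal H^1_2$ estimate [DX3, Lemma A.2] and the parabolic Poincaré inequality.

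Our second result determines how the constants grow with the order of differentiation.

**Theorem 2.** Let $s\ge2$. Let $h_j\in C^\infty(B_1')$ and $A_j,f_j\in C^\infty(B_1)$ be independent of $t$, and suppose that for all $\beta$
$$|\partial^\beta h_j|,\ |\partial^\beta A_j|\le K^{|\beta|+1}(|\beta|!)^s,\qquad |\partial^\beta f_j|\le FK^{|\beta|}(|\beta|!)^s.$$
Assume (E) and $h_1<\dots<h_m$. If $u\in H^1(B_1)$ solves $\operatorname{div}(ADu+f)=0$, then for all $\beta$ and $j$
$$\sup_{\Omega_j\cap B_{1/2}}|\partial^\beta u|\le C^{|\beta|+1}(|\beta|!)^s\big(\|u\|_{L^2(B_1)}+F\big),$$
where $C=C(d,n,m,s,\nu,K)$. Touching interfaces are also allowed if the $A_j$ are all strongly elliptic on $B_1$, or are all uniformly positive elasticity tensors on $B_1$.

**Theorem 3.** Theorem 2 is false for every $s\in[1,2)$, already for a scalar equation with piecewise constant conductivity and two circular inclusions in the plane.

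So analytic data give solutions that are piecewise Gevrey of order 2, and in general no better. We know of no earlier Gevrey estimate for general interfaces that is uniform in their distance. All our estimates are interior ones, and the constants depend on $m$, as in [DX3].

**Method.** Two smooth ordered interfaces at distance $r$ can have slopes differing by $\sqrt r$. This is the source of the earlier ceiling $1/2$. We avoid it by approximating $u$ with polynomials glued along the *true* interfaces. The flat laminate enters only through a compactness argument, in which no rate is needed. The scheme of compactness and iteration with corrected polynomials goes back to Avellaneda and Lin [AL]. Theorem 2 then follows from Theorem 1 by differentiating $N$ times at the scale $N^{-s}$, where the slopes differ by $O(1/N)$.

## 2. Chains of polynomials

In §§2–3, constants depend only on $d,n,m,\gamma,\nu,K$. We write $T^l_\zeta$ for Taylor truncation at $\zeta$ to degree $l$.

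### 2.1. A finite Cauchy problem

Fix a point $\zeta$. Let $\mathsf A\in\mathcal P_k$ be such that $\mathsf A(\zeta)$ satisfies the first inequality in (E). Let $H\in\mathcal P'_{k+1}$ satisfy $H(\zeta')=\zeta_d$. Assume $|\mathsf A|_{\zeta,1}\le K$ and $|H-\zeta_d|_{\zeta',1}\le K$.

For an $\mathbb R^n$-valued $P\in\mathcal P_{k+1}$, put $S=T^k_\zeta(\mathsf ADP)$ and
$$\mathcal EP=\partial_tP-\operatorname{div}S,\qquad \mathcal CP=\Big(T^{k+1}_{\zeta'}\big[P(z',H)\big],\ T^k_{\zeta'}\big[(-D'H,1)\cdot S(z',H)\big]\Big).$$
We call $\mathcal CP$ the Cauchy data of $P$. We measure such pairs by $|(g_0,g_1)|_{\zeta',r}=|g_0|_{\zeta',r}+r|g_1|_{\zeta',r}$.

**Lemma 1.** The map $(\mathcal E,\mathcal C):\mathcal P_{k+1}\to\mathcal P_{k-1}\times\mathcal P'_{k+1}\times\mathcal P'_k$ is bijective. It and its inverse depend continuously on $(\zeta,\mathsf A,H)$. For $0<r\le1$,
$$C^{-1}|P|_{\zeta,r}\le r^2|\mathcal EP|_{\zeta,r}+|\mathcal CP|_{\zeta',r}\le C|P|_{\zeta,r}.$$

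*Proof.* Take $\zeta=0$. Writing $P=g_0(z')+x_dg_1(z')+x_d^2g_2(z)$ shows that the two spaces have the same dimension. So it suffices to prove injectivity.

Suppose $P\ne0$ lies in the kernel, and let $P_*$ be its nonzero homogeneous part of lowest degree. Put $b=D'H(0)$, $\mathbf n=(-b,1)$ and $\xi=x_d-b\cdot x'$. The lowest-degree terms of $\mathcal EP$ and $\mathcal CP$ give
$$\partial_tP_*=\mathsf A^{pq}(0)D_pD_qP_*,\qquad P_*=\mathbf n\cdot\mathsf A(0)DP_*=0\ \text{ on }\{\xi=0\}.$$
Write $P_*=\xi^ag(z')+O(\xi^{a+1})$ with $g\ne0$. The matrix $B=\mathsf A^{pq}(0)\mathbf n_p\mathbf n_q$ is invertible, so the boundary conditions exclude $a=0$ and $a=1$. For $a\ge2$, the coefficient of $\xi^{a-2}$ in the equation gives $a(a-1)Bg=0$, a contradiction.

The map depends continuously on its data, and the admissible $(\mathsf A,H)$ form a compact set. This proves the estimate for $r=1$. The scaling $\mathsf A\mapsto\mathsf A(r^2t,rx)$, $H\mapsto r^{-1}H(r^2t,rx')$ preserves that set, which gives the estimate for $r\le1$. ∎

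### 2.2. Chains

Fix $i$ and $z_0\in L_i\cap Q_{1/2}$. Let $\zeta_j=(z_0',h_j(z_0'))$. Define base points for the layers by
$$\omega_i=z_0,\qquad \omega_j=\zeta_j\ \ (j>i),\qquad \omega_j=\zeta_{j+1}\ \ (j<i).$$
The $h_j$ are Lipschitz for the parabolic distance. Hence
$$|\omega_j-z_0|\le C|z-z_0|\ \ (z\in L_j),\qquad |\zeta_j-z_0|\le C|z-z_0|\ \ (z\in\Gamma_j).\tag{3}$$

Call $L_j$ *near* if $|\omega_j-z_0|\le\frac14$, and $\Gamma_j$ *near* if $|\zeta_j-z_0|\le\frac14$. The near layers are consecutive, and the near interfaces are those between them. Fix a small constant $r_0$ with two properties: every layer meeting $Q_{r_0}(z_0)$ is near, and the graph of each near $h_j$ over $Q_1'\cap\{|z'-z_0'|\le r_0\}$ lies in $Q_1$.

Let $\mathbf P=(P_j)$ be a family in $\mathcal P_{k+1}$ indexed by the near layers. Put
$$\sigma_j=A_jDP_j+f_j,\qquad S_j=T_{\omega_j}\sigma_j,$$
and define the jumps
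$$J_j(z')=(P_j-P_{j-1})(z',h_j(z')),\qquad \Psi_j(z')=\mathbf n_j\cdot(\sigma_j-\sigma_{j-1})(z',h_j(z')).$$
Near $z_0'$ we have $J_j\in C^{1+\gamma}$ and $\Psi_j\in C^\gamma$.

We call $\mathbf P$ a **chain** at $(z_0,i)$ if, for all near layers and interfaces,
$$\partial_tP_j=\operatorname{div}S_j,\qquad T_{z_0'}J_j=0,\qquad T_{z_0'}\Psi_j=0.$$
A **homogeneous chain** is a chain for $f=0$. We also write $\mathbf P$ for the function equal to $P_j$ in $\Omega_j$.

Apply Lemma 1 successively at $\zeta_{i+1},\zeta_{i+2},\dots$ and at $\zeta_i,\zeta_{i-1},\dots$. It shows that every $P_i$ with $\partial_tP_i=\operatorname{div}S_i$ extends to exactly one chain, and that
$$\max_j|P_j|_{z_0,1}\le CM,\qquad\text{where } M=M(\mathbf P):=|P_i|_{z_0,1}+F.\tag{4}$$
Lemma 1 at $z_0$, with $H$ constant, shows that a chain with $M\le CF$ exists. For a homogeneous chain $\mathbf R$, Lemma 1 at scale $r$ and (3) give
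$$\sup_{Q_r(z_0)}|\mathbf R|\le C|R_i|_{z_0,r}\qquad(r\le r_0).\tag{5}$$

By (4), the norms $\|J_j\|_{C^{1+\gamma}}$, $\|\Psi_j\|_{C^\gamma}$ and $\|\sigma_j\|_{C^\gamma}$ are at most $CM$. So (2) and (3) give the following for every chain and every $r\le r_0$. If $|z'-z_0'|\le r$, then
$$|T_{z'}J_j|_{z',r}+r|T_{z'}\Psi_j|_{z',r}\le CMr^{1+\gamma}.\tag{6}$$
If $\zeta\in L_j$ and $|\zeta-z_0|\le Cr$, then
$$r|\sigma_j(\zeta)-S_j(\zeta)|+r^2|\partial_tP_j-\operatorname{div}T_\zeta\sigma_j|_{\zeta,r}\le CMr^{1+\gamma}.\tag{7}$$

The next lemma says that a chain solves (1) up to an error of the optimal order. Its proof never compares the slopes of different interfaces.

**Lemma 2.** After decreasing $r_0$, the following holds. For every chain $\mathbf P$ and every $r\le r_0$ there are $v$ and $G$ on $Q_r(z_0)$, with $Dv$ bounded, such that
$$v_t=\operatorname{div}(ADv+f+G),\qquad |v-\mathbf P|+r|G|\le CMr^{1+\gamma}.$$

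*Proof.* All sums are over the layers or interfaces that meet $Q_r(z_0)$.

*Step 1: extending the jumps.* We construct continuous functions $E_j$ on $Q_r(z_0)$, of class $C^1$ off $\Gamma_j$ and equal to $J_j$ on $\Gamma_j$, such that
$$|E_j|+r|DE_j|\le CMr^{1+\gamma},\qquad \int|\partial_tE_j|\,dx_d\le CMr^\gamma.\tag{8}$$
The integral is over any vertical section of $Q_r(z_0)$. If $k\ge1$, take $E_j=J_j(z')$ and use (6).

If $k=0$, then $h_j$ need not be differentiable in $t$, and we use a regularized distance in the manner of [Li]. Let $H_j=T_{z_0'}h_j$, an affine function of $x'$. The chain condition gives $P_j-P_{j-1}=c_j(x_d-H_j)$ with $|c_j|\le CM$. Choose $\varphi\in C_c^\infty((-1,0)\times B_1')$, even in the space variable and with integral one. For small real $\lambda$ put
$$h^\lambda(t,x')=\int h_j(t+\lambda^2\tau,x'+\lambda y')\,\varphi(\tau,y')\,d\tau\,dy'.$$
This mollification reproduces affine functions of $x'$. Therefore
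$$|h^\lambda-h_j|\le C|\lambda|^{1+\gamma},\qquad |D'(h^\lambda-h_j)|+|\partial_\lambda h^\lambda|\le C|\lambda|^\gamma,\qquad |\partial_th^\lambda|\le C|\lambda|^{\gamma-1}.$$
For $r_0$ small, the equation $x_d=\rho+h^\rho(z')$ has a unique small solution $\rho(z)$. It is continuous, smooth off $\Gamma_j$, and satisfies
$$|\rho|\simeq|x_d-h_j(z')|\le Cr,\qquad |D\rho|\le C,\qquad |\partial_t\rho|\le C|\rho|^{\gamma-1}.$$
Set $E_j=c_j\big(h^{\rho(z)}(z')-H_j(x')\big)$. Then $\partial_tE_j=-c_j\partial_t\rho$, and (8) follows from these bounds.

*Step 2: the equation.* Let $v=\mathbf P-\sum\chi_jE_j$. This function is a polynomial plus $\sum\chi_j(P_j-P_{j-1}-E_j)$. Each summand is continuous, vanishes on $\Gamma_j$, and has integrable first derivatives off $\Gamma_j$. By truncation it belongs to $W^{1,1}$ in $(t,x)$. Hence, as distributions,
$$v_t=\sum 1_{\Omega_j}\partial_tP_j-\sum\chi_j\partial_tE_j,\qquad Dv=\sum1_{\Omega_j}DP_j-\sum\chi_jDE_j.$$
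By (8), $\sum\chi_j\partial_tE_j=D_dg$ for some $g$ with $|g|\le CMr^\gamma$.

Let $\mathbf S=\sum1_{\Omega_j}S_j$. Since $\operatorname{div}S_j=\partial_tP_j$,
$$\operatorname{div}\mathbf S=\sum1_{\Omega_j}\partial_tP_j+\sum D_d(\chi_j\psi_j),\qquad \psi_j(z')=\mathbf n_j\cdot(S_j-S_{j-1})(z',h_j(z')).$$
Thus $v_t=\operatorname{div}\mathbf S-D_d\big(g+\sum\chi_j\psi_j\big)$. By (6)–(8), both $|\psi_j|$ and $|\mathbf S-ADv-f|$ are at most $CMr^\gamma$. This proves the lemma. ∎

## 3. Proof of Theorem 1

Suppose $w_t=\operatorname{div}(ADw+G)$, and let $\eta$ be a cutoff vanishing near the parabolic boundary. Testing with $\eta^2w$ and applying (E) to $\eta w$ gives Caccioppoli's inequality
$$\int\eta^2|Dw|^2\le C\int(|D\eta|^2+|\eta\eta_t|)|w|^2+C\int\eta^2|G|^2.\tag{9}$$

### 3.1. Flat laminates

**Lemma 3.** Suppose that $h_j=a_j+b\cdot x'$ with $|b|\le K$, that the $A_j$ are constant with $|A_j|\le K$, that (E) holds, and that $0\in L_i$. Regard all layers as near. Let $w_t=\operatorname{div}(ADw)$ in $Q_{1/2}$, with $\int_{Q_{1/2}}|w|^2\le|Q_1|$. Then there is a homogeneous chain $\mathbf R$ at $(0,i)$ such that
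$$|R_i|_{0,1}\le C_0,\qquad \sup_{Q_r}|w-\mathbf R|\le C_0r^{k+2}\quad(r\le c_0),$$
for constants $C_0,c_0>0$.

*Proof.* The shear $x_d\mapsto x_d-b\cdot x'$ preserves chains and distorts cylinders by a bounded factor. So we may assume $b=0$.

*Step 1: piecewise smoothness.* This step is the classical laminate estimate [CKV, LN, D]. Mollifications and derivatives of $w$ in $z'$ are again solutions. For a mollified solution, test with $\eta^2w_t$, and then apply (9) to $w_t$ with cutoff $\eta^2$:
$$\|\eta w_t\|_2^2\le C\|Dw\|_{L^2(\operatorname{supp}\eta)}\big(\|\eta^2Dw_t\|_2+\|\eta w_t\|_2\big)\le C\|Dw\|_{L^2(\operatorname{supp}\eta)}\|\eta w_t\|_2.$$
Iterating this bound and (9), we control all $\partial_{z'}^\beta w$ and $\partial_{z'}^\beta Dw$ locally in $L^2$.

Let $U=A^{dq}D_qw$. Then $D_dU=w_t-\sum_{p<d}A^{pq}D_pD_qw$. So all $z'$-derivatives of $(w,U)$ and of $D_d(w,U)$ are locally bounded in $L^2$. By Sobolev embedding in $z'$ and in $x_d$, all $\partial^\beta_{z'}(w,U)$ are continuous and bounded on a fixed smaller cylinder.

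In each nonempty $\Omega_j$, solve the definition of $U$ for $D_dw$ and the equation for $D_d^2w$. This bounds every derivative of $w|_{\Omega_j}$, independently of the thickness of the layer.

*Step 2: the chain.* Put $W(\xi)=\big(T_0^{k+1}w(\cdot,\xi),\,T^k_0U(\cdot,\xi)\big)$. By Lemma 1, there is a polynomial solution $R_i$ of the $i$-th system with Cauchy data $W(0)$ on $\{x_d=0\}$, and $|R_i|_{0,1}\le C$. Let $\mathbf R$ be its chain.

We claim the following for each $j$ with $|\omega_j|\le r$.

(a) For $\xi\in[a_j,a_{j+1}]\cap[-r,r]$, the Cauchy data of $R_j$ on $\{x_d=\xi\}$ differ from $W(\xi)$ by at most $Cr^{k+2}$ in the norm $|\cdot|_{0,r}$.

(b) $|w-R_j|\le Cr^{k+2}$ in $\Omega_j\cap Q_r$.

We argue by induction, moving outward from $j=i$. Assertion (a) holds at the height of $\omega_j$: for $j=i$ by construction, and otherwise by the induction hypothesis and the matching conditions. If $a_j=a_{j+1}$, there is nothing more to prove.

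Otherwise, let $T$ be the Taylor polynomial of degree $k+1$ of $w|_{\Omega_j}$ at $\omega_j$. It solves the $j$-th system and has Cauchy data $W$ at that height. Lemma 1 therefore gives $|T-R_j|_{\omega_j,r}\le Cr^{k+2}$. By Step 1 and Taylor's theorem, $|\partial^\beta(w-T)|\le Cr^{k+2-|\beta|}$ on the convex set $\Omega_j\cap Q_{2r}$ for $|\beta|\le k+1$. These two bounds give (a) and (b). ∎

### 3.2. One step of improvement

Write $\|w\|_r=\big(|Q_r|^{-1}\int_{Q_r(z_0)}|w|^2\big)^{1/2}$.

**Lemma 4.** There are constants $\theta\in(0,\frac12)$, $r_*\in(0,r_0]$ and $C_1$ with the following property. Let $z_0\in L_i\cap Q_{1/2}$ and $r\le r_*$. Let $w_t=\operatorname{div}(ADw+G)$ in $Q_r(z_0)$, and put $e=\|w\|_r+C_1r\|G\|_\infty$. Then some homogeneous chain $\mathbf R$ at $(z_0,i)$ satisfies
$$|R_i|_{z_0,r}\le(C_0+1)e,\qquad \|w-\mathbf R\|_{\theta r}\le\tfrac12\theta^{1+\gamma}e.$$

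*Proof.* Since $k+2>1+\gamma$, we can fix $\theta<\min\{c_0,\frac12\}$ with $C_0\theta^{k+2}\le\frac14\theta^{1+\gamma}$.

Suppose that no $r_*$ and $C_1$ work. Then there is a sequence of counterexamples, indexed by $l$, with $e=1$, $r\to0$ and $r\|G\|_\infty\to0$. Translate and dilate $Q_r(z_0)$ to $Q_1$. The conditions defining a chain are invariant under this change.

Along a subsequence, $i$ is fixed and $h_j^l(0)\to a_j\in[-\infty,\infty]$. The interfaces with infinite $a_j$ eventually miss $Q_1$. Discard them, together with the layers beyond them. The remaining layers are near for large $l$.

Along a further subsequence, the remaining $h^l_j$ converge locally uniformly to affine functions $a_j+b_j\cdot x'$, and so do their Taylor polynomials at $0$. The limits are ordered on all of $\mathbb R^{d-1}$, so all the $b_j$ are equal. Likewise, on bounded parts of the $j$-th closed layer, $A_j^l$ and its Taylor polynomials converge to a constant $\bar A_j$. Hence $A^l\to\bar A$ a.e., where $\bar A$ is a flat laminate as in Lemma 3.

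By (9) and the Aubin–Lions lemma, we may assume that $w^l\to w$ strongly and $Dw^l\to Dw$ weakly in $L^2(Q_{1/2})$. Then $w_t=\operatorname{div}(\bar ADw)$. Let $\bar{\mathbf R}$ be the chain given by Lemma 3.

Use Lemma 1 at $0$, with $\mathsf A=T_0A_i^l$ and $H=0$, to choose $R_i^l$ with $\mathcal ER_i^l=0$ and with the Cauchy data of $\bar R_i$. Extend it to a homogeneous chain $\mathbf R^l$. The continuity statement of Lemma 1, applied one interface at a time, gives $R^l_j\to\bar R_j$ for every remaining $j$. Therefore
$$\limsup_l|R^l_i|_{0,1}\le C_0,\qquad \limsup_l\|w^l-\mathbf R^l\|_\theta\le\tfrac14\theta^{1+\gamma}.$$
This is a contradiction. ∎

### 3.3. Iteration

Normalize so that $\|u\|_{L^2(Q_1)}+F\le1$. Fix $(z_0,i)$ and let $\varrho_l=\theta^lr_*$. We construct chains $\mathbf P^l$, starting from any $\mathbf P^0$ with $M(\mathbf P^0)\le C$. Put
$$M_l=M(\mathbf P^l),\qquad X_l=\varrho_l^{-1-\gamma}\|u-\mathbf P^l\|_{\varrho_l}.$$

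Given $\mathbf P^l$, take $v$ from Lemma 2 at radius $\varrho_l$. Apply Lemma 4 to $w=u-v$, for which $e\le\varrho_l^{1+\gamma}(X_l+CM_l)$. Call the resulting homogeneous chain $\mathbf R^l$, and set $\mathbf P^{l+1}=\mathbf P^l+\mathbf R^l$. Since $|R|_{z_0,1}\le\varrho_l^{-k-1}|R|_{z_0,\varrho_l}$ on $\mathcal P_{k+1}$, we obtain
$$X_{l+1}\le\tfrac12X_l+C_2M_l,\qquad M_{l+1}\le M_l+C\varrho_l^\alpha(X_l+M_l).$$
So $\max\{X_l,2C_2M_l\}$ grows at each step by a factor of at most $1+C\varrho_l^\alpha$. It is therefore bounded by a constant.

It follows that $|R^a_i|_{z_0,\varrho_a}\le C\varrho_a^{1+\gamma}$ for all $a$, and hence
$$\sum_{a\ge l}|R_i^a|_{z_0,\varrho_l}\le C\varrho_l^{k+1}\sum_{a\ge l}\varrho_a^\alpha\le C\varrho_l^{1+\gamma}.$$
By (4) and (5), the $\mathbf P^l$ converge to a chain $\mathbf P^{z_0}$ with
$$M(\mathbf P^{z_0})\le C,\qquad \|u-\mathbf P^{z_0}\|_r\le Cr^{1+\gamma}\quad(0<r\le r_*).\tag{10}$$

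### 3.4. Comparing two base points

An integral estimate such as (10) says little about a very thin layer. We use it in a thick layer, and then carry the information across the interfaces with Lemma 1.

Let $z_0,z_1\in L_i\cap Q_{1/2}$, with $t_0\le t_1$ and $|z_0-z_1|\le r\le r_*/2$. Then $Q_r(z_0)\subset Q_{2r}(z_1)$. The layers meeting $Q_r(z_0)$ are consecutive, include $L_i$, and are near for both points. For these layers put $R_j=P_j^{z_0}-P_j^{z_1}$.

Some $\Omega_{j_*}$ fills at least the fraction $1/(m+1)$ of $Q_r(z_0)$. On a subset of that size, the $L^2$ mean of a polynomial in $\mathcal P_{k+1}$ controls its norm $|\cdot|_{z_0,r}$. So (10) gives
$$|R_{j_*}|_{z_0,r}\le Cr^{1+\gamma}.$$

Now let $\Gamma_j$ meet $Q_r(z_0)$, and let $\zeta=(z_0',h_j(z_0'))$. By (3), $|\zeta-z_0|\le Cr$. For $a\in\{j-1,j\}$, let $\mathcal E_a,\mathcal C_a$ be the operators of Lemma 1 for $\mathsf A=T_\zeta A_a$ and $H=T_{z_0'}h_j$. Apply (6) and (7) to both chains and subtract. The terms containing $f$ cancel, and we get
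$$r^2|\mathcal E_jR_j|_{\zeta,r}+r^2|\mathcal E_{j-1}R_{j-1}|_{\zeta,r}+|\mathcal C_jR_j-\mathcal C_{j-1}R_{j-1}|_{\zeta',r}\le Cr^{1+\gamma}.$$
By Lemma 1, each of $|R_j|_{z_0,r}$ and $|R_{j-1}|_{z_0,r}$ is at most $C$ times the other, plus $Cr^{1+\gamma}$. After at most $m$ such steps from $j_*$ to $i$,
$$|P_i^{z_0}-P_i^{z_1}|_{z_0,r}\le Cr^{1+\gamma}.$$
For $r>r_*/2$ the same bound follows from $M\le C$.

So the polynomials $P_i^z$ satisfy (2), with exponent $1+\gamma$, for the function $u_i(z)=P_i^z(z)$ on $L_i\cap Q_{1/2}$. By (10), $u=u_i$ at the Lebesgue points of $u$ in $\Omega_i\cap Q_{1/2}$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

In this section nothing depends on $t$, and derivatives of $u$ are taken inside the layers. Until the last paragraph, the interfaces are strictly ordered. By Theorem 1, $u$ is then smooth up to the interfaces from each side. With $\sigma=ADu+f$, and with $[\cdot]_j$ denoting the jump across $\Gamma_j$ as a function of $x'$, we have
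$$[u]_j=0,\qquad[\mathbf n_j\cdot\sigma]_j=0.\tag{11}$$

### 4.1. A local estimate that is uniform in the order

For $c\in C^\infty(B_1)$ and an integer $a\ge1$, put
$$\langle c\rangle_a=\sum_{|\mu|\le a}\frac{a^{|\mu|}}{\mu!}\sup_{B_1}|\partial^\mu c|.$$
Leibniz's rule and the inequality $a^l+la^{l-1}\le(a+1)^l$ give
$$\langle c\tilde c\rangle_a\le\langle c\rangle_a\langle\tilde c\rangle_a,\qquad \langle c\rangle_a+\langle D_pc\rangle_a\le\langle c\rangle_{a+1}.$$
For $\kappa\in(0,1)$ and a differential operator $\mathcal M=\sum c_\mu\partial^\mu$, put $\langle\mathcal M\rangle_a=\sum\kappa^{-\mu_d}\langle c_\mu\rangle_a$. Then, for $p<d$,
$$\langle c\mathcal M\rangle_a\le\langle c\rangle_a\langle\mathcal M\rangle_a,\qquad \langle D_p\circ\mathcal M\rangle_a\le\langle\mathcal M\rangle_{a+1},\qquad \langle D_d\circ\mathcal M\rangle_a\le\kappa^{-1}\langle\mathcal M\rangle_{a+1}.\tag{12}$$

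**Lemma 5.** There are $\kappa,\varepsilon\in(0,1)$ and $C$, depending only on $d,n,m,\nu,K$, with the following property. Let $N\ge2$. Assume (E) and
$$\langle D_ph_j\rangle_N\le\varepsilon/N\ \ (p<d),\qquad\langle A_j-\bar A_j\rangle_N\le\varepsilon,\qquad\langle f_j\rangle_N\le F,\tag{13}$$
where $\bar A_j$ is the value of $A_j$ at some point of $L_j$ and $|\bar A_j|\le K$. Let $u$ be a weak solution in $B_1$ that belongs to $C^{N+1/2}(L_j)$ for each $j$. Then, for $0\le l\le N-2$,
$$\max_{|\mu|\le l+1}\kappa^{\mu_d}\sup_{B_{1/2}}|\partial^\mu u|\le C(Y+F),\qquad\text{where } Y=\max_{|\beta|\le l,\ \beta_d=0}\ \sup_{B_1}|\partial^\beta u|.$$

*Proof.* For a piecewise Hölder function $g$, put
$$\|g\|_{x,r}=r\max_j\Big(\sup_{\Omega_j\cap B_r(x)}|g|+r^{1/2}[g]_{C^{1/2}(\Omega_j\cap B_r(x))}\Big),\qquad \|g\|_*=\sup_{B_{2r}(x)\subset B_1}\|g\|_{x,r}.$$
Define the finite quantities
$$Z=\max_{1\le|\mu|\le l+1}\kappa^{\mu_d}\|\partial^\mu u\|_*,\qquad Z_0=\max_{|\beta|\le l,\ \beta_d=0}\|D\partial^\beta u\|_*.$$
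It suffices to prove $Z\le C(Y+F)$.

If $\mathcal M$ has order at most $l+1$ and no term of order zero, then
$$\|\mathcal Mu\|_*\le C\langle\mathcal M\rangle_1Z.\tag{14}$$
If $\mathcal M$ depends on the layer, we take the maximum over the layers on the right. We will choose $\varepsilon\le\kappa$. Write $B=A_j-\bar A_j$ in $\Omega_j$.

*Step 1: normal derivatives.* Let $\mu=\tilde\mu+2e_d$ with $|\mu|\le l+1$. In $\Omega_j$,
$$\bar A_j^{dd}\partial^\mu u=-\sum_{(p,q)\ne(d,d)}\bar A_j^{pq}\partial^{\tilde\mu}D_pD_qu-\partial^{\tilde\mu}D_p(B^{pq}D_qu+f^p).$$
Each term of the first sum contains at most $\mu_d-1$ derivatives in $x_d$. So (12)–(14) give
$$\kappa^{\mu_d}\|\partial^\mu u\|_*\le C(\kappa+\varepsilon)Z+CF,$$
with $C$ independent of $\kappa$. Fix $\kappa$ so that $2C\kappa\le\frac12$. The derivatives with $\mu_d\le1$ are controlled by $Z_0$, so
$$Z\le Z_0+CF.\tag{15}$$
From now on constants may depend on $\kappa$, but not on $\varepsilon$, $l$ or $N$. Put $\Theta=\varepsilon Z+F$.

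*Step 2: jumps of horizontal derivatives.* Let $\beta_d=0$ and $|\beta|\le l$, and put $v=\partial^\beta u$. In each layer, the field $\partial^\beta\sigma=ADv+G$ is divergence free, where
$$G=\partial^\beta(BDu)-BDv+\partial^\beta f.$$
By (12)–(14), $\|G\|_*\le C\Theta$.

Fix $j$, and put $\phi_j=[v]_j$ and $\psi_j=[\mathbf n_j\cdot\partial^\beta\sigma]_j$. The commuting vector fields $V_p=D_p+(D_ph_j)D_d$, $p<d$, satisfy $D_p[g]_j=[V_pg]_j$. Let $\mathbf n_j'=\mathbf n_j-e_d$. Then (11) gives
$$
\begin{aligned}
D_p\phi_j&=\big[V_p(\partial^\beta-V^\beta)u\big]_j,\\
\psi_j&=\big[(\partial^\beta-V^\beta)(\mathbf n_j\cdot\sigma)+\mathbf n_j'\cdot\partial^\beta\sigma-\partial^\beta(\mathbf n_j'\cdot\sigma)\big]_j.
\end{aligned}\tag{16}
$$
Expand the product $V^\beta$ and use (12) and (13). For any operator $\mathcal M$ and $a+|\beta|\le N$,
$$\langle(V^\beta-\partial^\beta)\circ\mathcal M\rangle_a\le\Big(\big(1+\tfrac{\varepsilon}{\kappa N}\big)^{|\beta|}-1\Big)\langle\mathcal M\rangle_{a+|\beta|}\le\frac{2\varepsilon}{\kappa}\langle\mathcal M\rangle_{a+|\beta|}.$$
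Also $\langle\mathbf n_j'\rangle_N\le C\varepsilon$. Hence each expression inside the brackets in (16) has the form $\mathcal Mu+g$, where $\mathcal M$ is as in (14), $\langle\mathcal M\rangle_1\le C\varepsilon$, and $\langle g\rangle_1\le CF$. (For the last bound, regard $f_j$ as an operator of order zero.) So these expressions have $\|\cdot\|_*\le C\Theta$.

*Step 3: removing the jumps.* Similar corrections by Heaviside functions appear in [DX3, K]. Let $B_{4r}(x)\subset B_1$, and consider only the interfaces meeting $B_r(x)$. For small $\varepsilon$, their graphs over $B_r'(x')$ lie in $B_{2r}(x)$. By Step 2,
$$|\phi_j|\le2Y,\qquad \|D\phi_j\|_{x,r}+\|\psi_j\|_{x,r}\le C\Theta.$$
Put
$$\tilde v=v-\sum\chi_j\phi_j,\qquad \tilde G=G+\sum\chi_j(AD\phi_j-e_d\otimes\psi_j).$$
The function $\tilde v$ has no jumps. The field $AD\tilde v+\tilde G=\partial^\beta\sigma-\sum\chi_j\,e_d\otimes\psi_j$ is divergence free in each layer and has no normal jumps. So $\operatorname{div}(AD\tilde v+\tilde G)=0$ weakly in $B_r(x)$.

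Theorem 1 with $\gamma=\frac12$, rescaled to $B_r(x)$, gives $\|D\tilde v\|_{x,r/2}\le C(Y+\Theta)$. The same bound follows for $Dv$.

If only $B_{2r}(x)\subset B_1$, apply this bound with radius $r/4$ at every point of $B_r(x)$. We obtain $\|Dv\|_*\le C(Y+\Theta)$, and hence $Z_0\le C(Y+\Theta)$. With (15),
$$Z\le C(Y+F)+C\varepsilon Z.$$
Choosing $\varepsilon$ with $C\varepsilon\le\frac12$ completes the proof. ∎

### 4.2. Iteration at the scale $N^{-s}$

We use a $C^{1/2}$ slope field, as in [DX3, K]. For $i<j$, the function $g=h_j-h_i$ is nonnegative and bounded in $C^2(B_1')$. Taylor's formula then gives $|D'g|\le C\sqrt g$ on $B'_{3/4}$. Hence
$$|D'h_i(x')-D'h_j(y')|\le C|x-y|^{1/2}\qquad(x\in\Gamma_i\cap B_{3/4},\ y\in\Gamma_j\cap B_{3/4}).$$
By McShane's extension theorem there is $b:B_{3/4}\to\mathbb R^{d-1}$ with $\|b\|_{C^{1/2}}\le C$ and $b=D'h_j$ on $\Gamma_j$.

Fix $N\ge2$ and put $\lambda=\Lambda N^s$, where $\Lambda$ is a large constant independent of $N$. For a point $x_0$, change variables by
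$$x=x_0+\lambda^{-1}\big(y',\,y_d+b(x_0)\cdot y'\big),\qquad y\in B_1.$$
The image lies in a ball $B_{C_*/\lambda}(x_0)$. We consider only those $x_0$ for which this ball lies in $B_{3/4}$. The transformed system satisfies (E) with a comparable constant. Discard the interfaces and layers that miss $\{|y|<1\}$.

We check (13). The new slopes are $D'h_j(x')-b(x_0)$. Since $\Gamma_j$ passes within $C_*/\lambda$ of $x_0$ and $s\geq 2$, they are bounded by
$$C\lambda^{-1/2}\le C\Lambda^{-1/2}N^{-1}.$$
Let $g$ be a new slope or a new coefficient. Then $|\partial_y^\mu g|\le C^{|\mu|+1}(|\mu|!)^s\lambda^{-|\mu|}$. Since $a!/N^a\le1/N$ for $1\le a\le N$, we get for large $\Lambda$
$$\sum_{1\le|\mu|\le N}\frac{N^{|\mu|}}{\mu!}\sup|\partial_y^\mu g|\le C\sum_{a=1}^N\Big(\frac C\Lambda\Big)^a\Big(\frac{a!}{N^a}\Big)^{s-1}\le\frac{C}{\Lambda N}.$$
This sum also controls the oscillation of $g$ on $B_1$. The same computation applies to the new $f_j$, which carry an extra factor $\lambda^{-1}$. So (13) holds once $\Lambda$ is large. We also require $\Lambda\ge4C_*$.

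For $c\in\mathbb R^{d-1}$ and $x$ off the interfaces, put
$$Y_l(x,c)=\max_{|\mu|\le l}\ \kappa^{\mu_d}\lambda^{-|\mu|}\Big|\prod_{p<d}(D_p+c_pD_d)^{\mu_p}\,D_d^{\mu_d}u(x)\Big|.$$
The binomial theorem gives
$$Y_l(x,\tilde c)\le\big(1+|c-\tilde c|/\kappa\big)^l\,Y_l(x,c).\tag{17}$$
On $B_{C_*/\lambda}(x_0)$ we have $|b(x)-b(x_0)|\le C/N$. So for $l\le N$, passing from $b(x_0)$ to $b(x)$ in (17) costs only a constant factor. Lemma 5 therefore yields
$$Y_{l+1}(x_0,b(x_0))\le C\Big(\sup_{|x-x_0|<C_*/\lambda}Y_l(x,b(x))+F\Big),\qquad0\le l\le N-2.$$

Iterate this $N-1$ times. The total displacement is at most $NC_*/\lambda\le\frac14$. Theorem 1 bounds $\sup_{B_{3/4}}|u|$. Hence, for $x\in B_{1/2}$ off the interfaces,
$$Y_{N-1}(x,b(x))\le C^N\big(\|u\|_{L^2(B_1)}+F\big).$$
Apply (17) with $\tilde c=0$. For $|\beta|=N-1$ we obtain
$$|\partial^\beta u(x)|\le C^N(\Lambda N^s)^{N-1}\big(\|u\|_{L^2(B_1)}+F\big).$$
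Since $N^{N-1}\le e^N(N-1)!$, this is the asserted estimate.

Finally, suppose that the interfaces touch and that one of the two pointwise ellipticity conditions holds. Replace $h_j$ by $h_j+j\delta$; then (E) still holds. Let $u^\delta\in u+H^1_0(B_1)$ solve the perturbed system, whose data we call $A^\delta,f^\delta$. By dominated convergence,
$$\nu\|D(u^\delta-u)\|_2\le\|(A^\delta-A)Du\|_2+\|f^\delta-f\|_2\to0\qquad(\delta\downarrow 0).$$
The uniform bounds for $u^\delta$ pass to the limit on compact subsets of each $\Omega_j$. ∎

## 5. Sharpness

### 5.1. The exponent in Theorem 1

Even without interfaces, $Du$ need not be more regular than $A$ or $f$. This is shown by the solutions depending only on $x_d$ with $u'=1/A^{dd}$ (for $f=0$) and with $u'=-f^d$ (for $A=I$).

For the interface, take one time-independent graph $h\in C^{1+\gamma}$, $A=I$ and $f=\chi_1e_d$. The transmission conditions force $[Du]=-\mathbf n/|\mathbf n|^2$. Therefore $D'h=-[D'u]/[D_du]$. If a solution is piecewise $C^{1+\gamma'}$ with $\gamma<\gamma'<k+1$, then $h\in C^{1+\gamma'}$. So the exponent $\min\{\delta,\mu\}$ cannot be raised.

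### 5.2. Proof of Theorem 3

We use the classical series of images for touching discs; compare [LV]. Identify $\mathbb R^2$ with $\mathbb C$ by $z=x_1+ix_2$. Let the conductivity be $a>1$ in the discs $|z\mp i|<1$, and $1$ elsewhere. Put $\tau=\frac{a-1}{a+1}$. The conformal map $w=i/z$ sends the discs to the half-planes $\pm\operatorname{Re}w>\frac12$.

Let $H(w)=\operatorname{Re}\sum_{l\ge0}\tau^l(w+l)^{-1}$. Define an odd function $U$ by
$$U(w)=\operatorname{Re}\sum_{l\in\mathbb Z}\frac{\tau^{|l|}}{w+l}\quad\big(|\operatorname{Re}w|\le\tfrac12\big),\qquad U(w)=(1-\tau)H(w)\quad\big(\operatorname{Re}w>\tfrac12\big).$$
In the strip, $U(w)=H(w)-\tau H(1-\bar w)$. So $U$ is continuous across $\operatorname{Re}w=\frac12$. The flux is also continuous there, because $1+\tau=a(1-\tau)$. By oddness the same holds across $\operatorname{Re}w=-\frac12$. Thus $u(z)=U(i/z)$ solves the conductivity equation away from $0$.

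Each term $(w+l)^{-1}=z/(i+lz)$ has $z$-derivative of modulus $|w|^2/|w+l|^2$. This is at most $1$ in the region where the term is used. So $u$ is Lipschitz, and it is a weak solution across the origin as well.

For $0<y<2$ we have $u(iy)=(1-\tau)\sum_{l\ge0}\tau^l\,y/(1+ly)$. Keeping only the term $l=p$ below, we get for every $p\ge2$
$$\lim_{y\downarrow0}|\partial_y^pu(iy)|=(1-\tau)\,p!\sum_{l\ge1}\tau^ll^{p-1}\ge(1-\tau)\,\tau^p\,(p!)^2.$$
So no bound of the form $C^{p+1}(p!)^s$ with $s<2$ holds in the upper disc near $0$, although the interfaces are analytic graphs there and the coefficients are piecewise constant. After a dilation, this contradicts the conclusion of Theorem 2 for such $s$. By the approximation at the end of §4, no such bound holds uniformly for separated discs either. ∎
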